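# Exact conditions for chaos bound violation by spinning particles in Gauss-Bonnet-AdS black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the radial Lyapunov exponent of a spinning charged particle on a circular orbit around a Gauss-Bonnet-AdS black hole in closed form, and use it to decide analytically when it exceeds the surface gravity. For uncharged black holes the answer is complete and holds to all orders in the spin. In every dimension $d\ge6$, no timelike orbit violates the chaos bound, whatever the coupling, mass and AdS radius. In five dimensions, a violation exists if and only if the coupling is positive and the horizon radius is below an explicit critical value. For a given particle, the strict bound persists up to a nonzero black hole charge. For charged black holes at large $d$ we derive a criterion for violation. It shows that scalar particles obey the bound at every fixed subextremal charge ratio, whereas spinning particles violate it over a finite range of that ratio.

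## 1 Introduction

Maldacena, Shenker and Stanford proposed that the temperature of a quantum system limits its Lyapunov exponent (LE) [1]. For a black hole of surface gravity $\kappa$, the proposal reads

$$\lambda\le\kappa .\tag{1.1}$$

Hashimoto and Tanahashi showed that a classical particle held near a horizon saturates this inequality [2]. Farther out it can fail. Violations are known for static charged particles [3] and for circular orbits [4,5], and they have been related to the vanishing of $\kappa$ at extremality [6].

Particle spin has been included in numerical tests on several backgrounds [7–9]. Our starting point is the work of Li, Wu and Li [10] on charged Gauss-Bonnet-AdS black holes. They evaluated the LE for selected parameters in $5\le d\le9$, and concluded that the coupling and the dimension regulate the violation, which they found more readily in higher dimensions. Such scans cannot exclude a violation or identify which parameters are necessary for one.

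The closest analytic results do not include spin. Gao and Chen [11] proved that, in the four-dimensional Reissner-Nordström spacetime, the photon sphere exponent bounds the LE of scalar particles orbiting outside the photon sphere. Their proof uses the monotonicity of $f'^2/4-ff''/2$, a function that we also use. For null orbits, bounds in terms of quantities at the photon sphere are known in Einstein gravity [12] and in Gauss-Bonnet and Lovelock gravity [13,14].

In this work we treat spinning particles at all radii and in all dimensions. Theorem 1 gives a necessary and sufficient condition for an uncharged black hole to admit a violation. It implies that for $d\ge6$ no choice of coupling, cosmological constant, spin and angular momentum produces one, so the violations reported there in [10] require the black hole charge. Theorems 2 and 3 treat charged black holes, at small charge and at large $d$ respectively.

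Section 2 derives the exact LE. Section 3 states and proves the theorems, and Section 4 discusses their scope.

## 2 Dynamics of spinning particles in Gauss-Bonnet-AdS spacetime

### 2.1 The black holes

Let $n=d-3\ge2$. The solution is [15]

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{d-2}^2,\qquad f=1+\frac{r^2}{2\tilde\alpha}(1-y),$$

$$y=\sqrt{1-\frac{4\tilde\alpha}{l^2}+4\tilde\alpha\left(\frac{\mu}{r^{n+2}}-\frac{e^2}{r^{2n+2}}\right)},\qquad A_t=-\frac{Q_*}{r^n}.\tag{2.1}$$

Here $\tilde\alpha=(d-3)(d-4)\alpha$ is the rescaled coupling, $\mu$ is proportional to the mass, and $e$ and $Q_*$ are proportional to the charge $Q$. We assume $4\tilde\alpha<l^2$, and $y>0$ on and outside the horizon $r_+$. The cases $l=\infty$ and $\tilde\alpha\le0$ are allowed. We write $y_\infty=\sqrt{1-4\tilde\alpha/l^2}$.

The surface gravity is $\kappa=f'(r_+)/2$. The expression printed in [10] reduces to $f'(r_+)$ at $\tilde\alpha=Q=0$, so we do not use it.

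With $\theta=r\,d/dr$, define

$$U=\frac f{r^2},\quad h=\frac{f'}{2r},\quad X=\frac hU,\quad \delta=\theta h,\quad N=1+r^2(h-U),\quad G=\frac{f'^2}4-\frac{ff''}2 .$$

These functions obey

$$\theta U=\frac{2(N-1)}{r^2},\quad \theta N=r^2\delta,\quad G=h(N-1)-f\delta,\quad \theta G=-f(\delta+\theta\delta).\tag{2.2}$$

At the horizon, $N=1+\kappa r_+$ and $G=\kappa^2$. A photon sphere $r_\gamma$ is a root of $N=1$, and its exponent is $\lambda_\gamma^2=G(r_\gamma)$ [16]. At infinity, $U$ and $h$ tend to a common constant $a\ge0$.

### 2.2 Equations of motion

We use the model of [10]: the Mathisson-Papapetrou-Dixon equations with the Lorentz force and the condition $S^{\mu\nu}p_\nu=0$ [17]. The orbit and the spin two-form lie in the $(t,r,\phi)$ subspace. The momentum, spin $S$, charge $q$, energy $E$ and total angular momentum $L$ are all taken per unit mass.

Put $\varepsilon=fp^t$ and $b=r^2p^\phi$. Then $S^{tr}=-Sb/r$ and $S^{r\phi}=S\varepsilon/r$, and the motion is governed by [10]

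$$E=\varepsilon+Shb+\frac{qQ_*}{r^n},\qquad L=b+S\varepsilon,$$

$$\dot r=\frac{p^r}{p^t},\qquad (p^r)^2=\varepsilon^2-f\left(1+\frac{b^2}{r^2}\right).\tag{2.3}$$

Solving for $\varepsilon$ and $b$ produces the denominator $1-S^2h$. It vanishes only when the spin length is comparable to the curvature radius, where the pole-dipole approximation no longer applies.

On a circular orbit, write $\varepsilon=\sqrt f\cosh\chi$ and $b=r\sinh\chi$, and set

$$w=\tanh\chi,\qquad v=\frac{\dot\phi}{\sqrt U},\qquad s=S\sqrt U,\qquad D=1-sv .$$

For a static observer, $v$ is the particle's velocity and $w$ is its ratio of momentum to energy. The $t\phi$ component of the spin equation is

$$\frac{f'}{2f}S^{r\phi}+\frac{\dot\phi}{r}S^{tr}=p^t\dot\phi-p^\phi .$$

It gives

$$v(1+sw)=w+sX,\qquad D(1+sw)=1-S^2h .\tag{2.4}$$

We call a circular orbit **admissible** if $|v|<1$ and $S^2h<1$ on it. No other restriction is placed on the spin. By (2.4), $D$ and $1+sw$ are then nonzero.

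### 2.3 Derivation of the exact Lyapunov exponent

As in [10], $\lambda^2=\frac12\,d^2(\dot r^2)/dr^2$ at fixed $E$ and $L$. Stable orbits have $\lambda^2<0$ and satisfy (1.1) trivially.

**Proposition.** *An admissible circular orbit satisfies*

$$\mathcal F\equiv h-Uw^2+\frac{sw\,\delta}{D}=\frac{nqQ_*\sqrt{U(1-w^2)}}{D\,r^{n+1}},\tag{2.5}$$

*and its exponent is*

$$\lambda^2=G-fUv^2(1-w^2)+2fvw(h-U)+\frac{sf}{D}\big[2v\delta-w(\delta+\theta\delta)\big]-(n+1)f\mathcal F .\tag{2.6}$$

*Proof.* Let $V(r)$ be the energy for which $r$ is a turning point at the given $L$. Then $V=\mathcal E+qQ_*/r^n$, where

$$\mathcal E=\sqrt f\cosh\chi+\tfrac12Sf'\sinh\chi,\qquad \mathcal L=r\sinh\chi+S\sqrt f\cosh\chi ,$$

and $\chi(r)$ is determined by $\mathcal L=L$. Equation (2.4) gives $\chi'=-v/r$ and $\mathcal E_\chi=\dot\phi\,\mathcal L_\chi$. Equation (2.3) gives $\partial_E(p^r)^2=2\varepsilon/D$. A circular orbit therefore has $V'=0$ and

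$$\lambda^2=-\frac{f^2V''}{\varepsilon D}.$$

Put $\mathcal P=\mathcal E-\dot\phi\,\mathcal L$, with $\dot\phi$ frozen at its orbital value. On the orbit $\mathcal P_\chi=0$, and

$$\frac{\mathcal P_r}{\cosh\chi}=\frac{D\mathcal F}{\sqrt U},\qquad 
\frac{\mathcal P_{rr}}{\cosh\chi}=-\frac{DG}{f^{3/2}}+\frac{Sw(\delta+\theta\delta)}{r},$$

$$\frac{\mathcal P_{r\chi}}{\cosh\chi}=\frac{Dw(h-U)+s\delta}{\sqrt U},\qquad 
\frac{\mathcal P_{\chi\chi}}{\cosh\chi}=D\sqrt f\,(1-w^2).$$

The condition $V'=0$ reads $\mathcal P_r=nqQ_*/r^{n+1}$, which is (2.5). Using it to eliminate $q$, we find

$$V''=\mathcal P_{rr}-\frac{2v}{r}\mathcal P_{r\chi}+\frac{v^2}{r^2}\mathcal P_{\chi\chi}+\frac{n+1}{r}\mathcal P_r .$$

Substitution yields (2.6). ∎

For $S=0$ and $n=1$, Eq. (2.6) reduces to Eq. (15) of [11]. When $Q\ne0$, every pair $(r,w)$ solves (2.5) for exactly one value of $q$.

## 3 Chaos bound for spinning particles: An analytic test

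**Theorem 1.** *Let $Q=0$.*

*(a) If $d\ge6$, or if $d=5$ and $\tilde\alpha\le0$, every admissible circular orbit has $\lambda^2<\kappa^2$.*

*(b) Let $d=5$ and $\tilde\alpha>0$, and define*

$$\zeta=\frac{\tilde\alpha}{\tilde\alpha+r_+^2+r_+^4/l^2},\qquad 
\mathcal R=\frac{\zeta(1-\zeta)\,(r_+^2+2\tilde\alpha)^2}{\tilde\alpha r_+^2\left(1+y_\infty\sqrt{1-\zeta}\right)} .\tag{3.1}$$

*An admissible orbit with $\lambda>\kappa$ exists if and only if $\mathcal R>1$. At fixed $\tilde\alpha$ and $l$ this means $r_+<r_c$, where $r_c$ is the unique root of $\mathcal R=1$.*

For $l=\infty$ the threshold is $\zeta^4+4\zeta^3+4\zeta^2+\zeta=1$, so $r_c^2\approx1.90\,\tilde\alpha$. As $4\tilde\alpha\to l^2$, $r_c^2\to2\sqrt3\,\tilde\alpha$.

Sections 3.1–3.3 prove the theorem.

### 3.1 General estimates for uncharged black holes

For $Q=0$ we have $\mu>0$ and $N=(n+2)\mu/(2r^ny)$. Define

$$z=1-\frac{y_\infty^2}{y^2},\qquad T=n-\frac{n+2}{2}\,z,\qquad W=NT,\qquad \Delta=1-N .$$

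Since $z<1$, we have $T>(n-2)/2\ge0$. Differentiation gives

$$\theta N=-W,\qquad \theta T=(n-T)(2T-n+2),\qquad \theta W=(1-\Phi)W,$$

where

$$\Phi=1+T-\frac{\theta T}{T}=3T+\frac{n(n-2)}{T}-3(n-1).\tag{3.2}$$

Thus $\delta=-W/r^2<0$, so $h$ decreases to $a$ and is positive. The function $N$ decreases from $N_+=1+\kappa r_+$ to zero, so there is exactly one photon sphere. The function $U$ increases inside it and decreases outside it. For $\tilde\alpha>0$, $T$ increases with $r$ and is less than $n$.

Using $N$ as the radial variable, (2.2) becomes

$$\frac{dG}{dN}=U\Phi,\qquad \frac{dU}{dN}=-\frac{2(N-1)}{r^2W},\qquad \lambda_\gamma^2=U_\gamma T_\gamma .\tag{3.3}$$

The last relation agrees with [13,14].

Now consider an admissible orbit. Put $c=W/f>0$ and $\eta=-sw/D$. The force balance $\mathcal F=0$ becomes

$$w^2-X=c\,\eta .\tag{3.4}$$

Since $X>0$, this forces $w\neq0$. Reversing $\phi$ if necessary, we take $w>0$. Inserting (3.4) and $\delta+\theta\delta=-\Phi\delta$ into (2.6) gives

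$$\lambda^2=G+UW\Phi\,\eta-fU(1-w^2)\left(v^2+\frac{2Xv}{w}\right).\tag{3.5}$$

**Lemma 1.** *An admissible orbit has $v\ge w$, $\eta<1/2$, and*

$$v^2-w^2\ge\frac{2c\eta^2}{1-2\eta},\qquad \frac{W\eta}{1-2\eta}<\Delta .\tag{3.6}$$

*Proof.* Equations (2.4) and (3.4) give

$$v-w=\frac{s(X-w^2)}{1+sw}=\frac{cs^2w}{1-S^2h}\ge0 .$$

Equation (2.4) also gives $v-w=s(X-vw)$, and hence $X-v^2=D(X-vw)$. Therefore

$$\eta\,(v^2-X)=w(v-w)\le\tfrac12(v^2-w^2).$$

Substituting $v^2-X=c\eta+v^2-w^2$ yields $(1-2\eta)(v^2-w^2)\ge2c\eta^2$. This proves $\eta<1/2$ and the first inequality. The second follows from

$$\frac{\Delta}{f}=1-X>v^2-X\ge\frac{c\eta}{1-2\eta}.\qquad∎$$

The last term of (3.5) is therefore negative, and orbits with $\eta>0$ lie outside the photon sphere. For these orbits the spin term in (3.5) can be positive. The next lemma controls it.

**Lemma 2.** *Suppose that, for all $r\ge r_\gamma$, $\Phi\ge0$ and*

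$$\theta\Phi\le4(1+\Phi)-\tfrac23\,\Phi\,\max(3-\Phi,0).\tag{3.7}$$

*Then every admissible orbit with $r\ge r_\gamma$ has $\lambda^2<\lambda_\gamma^2$.*

*Proof.* If $\eta\le0$, then $\lambda^2<G\le\lambda_\gamma^2$.

If $\eta>0$, put $j=2\eta/(1-2\eta)$, so that $0<j<2\Delta/W$. Using $(1-w^2)v^2\ge v^2-w^2$ and (3.6) in (3.5), we get

$$\lambda^2<G+UWg(j),\qquad g(j)=\frac{j(\Phi-j)}{2(1+j)} .$$

Outside the photon sphere $U$ decreases, and $\theta(W-\Delta)=-W\Phi$. Hence

$$\lambda_\gamma^2-G=\int_{r_\gamma}^rUW\Phi\,\frac{dr}{r}\ge U\,(T_\gamma-W+\Delta).$$

It follows that $\lambda^2-\lambda_\gamma^2<U(K-T_\gamma)$, where

$$K(r)=W-\Delta+W\max_{0\le j\le2\Delta/W}g(j),\qquad K(r_\gamma)=T_\gamma .$$

It remains to show that $K$ does not increase.

The function $g$ increases up to $j_0=\sqrt{1+\Phi}-1$ and then decreases, so the maximum is at $j=\min(j_0,2\Delta/W)$. At that point, either $\partial_jg=0$ or $\theta j=2+(\Phi-1)j$. In both cases

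$$\frac{\theta K}{W}=-\Phi+(1-\Phi)g+\frac{j\,\theta\Phi}{2(1+j)}+\big[2+(\Phi-1)j\big]\partial_jg ,$$

which simplifies to

$$\frac{\theta K}{W}=\frac{j}{2(1+j)}\left[\theta\Phi-4(1+\Phi)+(3-\Phi)\frac{(1+\Phi)j}{1+j}\right].$$

For $\Phi\ge3$, the bracket is nonpositive by (3.7). For $\Phi\le3$, the inequality $j\le j_0$ gives

$$\frac{(1+\Phi)j}{1+j}\le\frac{\Phi\sqrt{1+\Phi}}{1+\sqrt{1+\Phi}}\le\frac23\Phi ,$$

and (3.7) applies again. ∎

### 3.2 Six and more dimensions, and nonpositive coupling

By (3.2),

$$\Phi\ge2\sqrt{3n(n-2)}-3(n-1).\tag{3.8}$$

The right side is nonnegative when $(n+1)(n-3)\ge0$, that is, for $d\ge6$. For $\tilde\alpha\le0$ and any $n\ge2$, we have $T\ge n$ and $\theta T\le0$, so $\Phi>0$.

In all the cases of Theorem 1(a), then, $\Phi\geq0$ and it vanishes at no more than one radius. So $G$ decreases strictly from $\kappa^2$, and in particular $\lambda_\gamma<\kappa$. Orbits with $\eta\le0$ have $\lambda^2<G<\kappa^2$. For the orbits with $\eta>0$ we distinguish four cases, using

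$$\theta\Phi=\left(3-\frac{n(n-2)}{T^2}\right)\theta T .$$

**Case $\tilde\alpha\le0$.** Here $\theta\Phi\le0$, and Lemma 2 applies. In the remaining cases $\tilde\alpha>0$.

**Case $d=6$.** Here $\Phi=3(T-1)^2/T$ and $\theta T=(3-T)(2T-1)\le25/8$. Condition (3.7) holds for $T\le1$, where $\theta\Phi\le0$. It also holds for $\Phi\ge3$, since $\theta\Phi\le75/8<16$.

Otherwise put $t=T-1>0$ and $\xi=t-3/5$. Then

$$T^2\left(4+2\Phi+\tfrac23\Phi^2-\theta\Phi\right)=12t^4+9t^3-14t^2-4t+4 .$$

The right side equals, with exact decimal coefficients,

$$\xi^2\,(12t^2+23.4\,t+9.76)-0.712\,\xi+0.0592 .$$

This is positive because $0.712^2<4\times9.76\times0.0592$. So (3.7) holds.

**Case $7\le d\le10$.** Since $\frac23\Phi(3-\Phi)\le\frac32$, it suffices to prove $\theta\Phi\le4\Phi+\frac52$. With $B=n-2$ and $\xi=T-B$, one has the identity

$$T^2(4\Phi-\theta\Phi)=C\xi^2+2B(B+1)(B-4)\,\xi,\qquad C=6T^2+3BT+B^2-10B-12 .$$

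Because $T>B/2$, we have $C>-16,\,-6,\,12,\,38$ for $B=2,3,4,5$ respectively. We check that adding $\frac52T^2$ gives a positive result.

- For $B=2,3$ the linear term is $-24\xi$. If $\xi\le0$, then $|\xi|<3/2$ and $-24\xi\ge16\xi^2$, which suffices. If $\xi\ge0$, then $C\ge8$, and $8\xi^2-24\xi+\frac52(2+\xi)^2>0$.
- For $B=4$ the linear term vanishes and $C>0$.
- For $B=5$ we have $38\xi^2+60\xi+\frac52(5+\xi)^2>0$.

Both quadratics have negative discriminant, so Lemma 2 applies.

**Case $d\ge11$.** Here we compare directly with $\kappa$. For $n\ge8$, Eqs. (3.2) and (3.8) give

$$\frac{n+1}{3}\le\Phi\le n+1 ,$$

the lower bound being equivalent to $(n+1)(n-8)\ge0$. Moreover,

$$N_+=\frac{n+2}{2}\,\frac{1+r_+^2/l^2+\tilde\alpha/r_+^2}{1+2\tilde\alpha/r_+^2}\ge\frac{n+2}{4}.$$

On $1\le N\le N_+$, the slope $dU/dN=-2(1-1/N)/(r^2T)$ decreases with $N$, because $r$ and $T$ both do. Thus $U$ is concave there, and $\int_1^{N_+}U\,dN\ge U_\gamma(N_+-1)/2$. For $r>r_\gamma$ we have $U<U_\gamma$, and (3.3) gives

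$$\kappa^2-G=\int_N^{N_+}U\Phi\,dN>(n+1)\,U\left(\frac\Delta3+\frac{n-2}{24}\right).\tag{3.9}$$

On the other hand, Lemma 1 and $W\le n(1-\Delta)$ give

$$W\eta<\frac{W\Delta}{W+2\Delta}\le\frac{18\Delta+W}{32}\le\frac\Delta3+\frac{n-2}{24}.$$

The middle inequality is $(6\Delta-W)^2\ge0$. After replacing $W$ by $n(1-\Delta)$, the last one is linear in $\Delta$, and it holds at $\Delta=0$ and $\Delta=1$ for $n\ge8$. Together with (3.5) and (3.9), this gives $\lambda^2<\kappa^2$.

This completes the proof of Theorem 1(a). ∎

### 3.3 Five dimensions

Let $n=2$ and $\tilde\alpha>0$. Then $\zeta=\tilde\alpha/\mu$, and

$$z=\zeta N^2,\qquad T=2(1-z),\qquad \Phi=3-6z,\qquad \theta\Phi=6-\tfrac23\Phi^2 .$$

**The threshold.** Since $h=(1-y_\infty\sqrt{1-z})/(2\tilde\alpha)$, we find

$$\lambda_\gamma^2=\frac{(1-\zeta)\left(1-y_\infty\sqrt{1-\zeta}\right)}{\tilde\alpha},\qquad 
\kappa=\frac{r_+(1+2r_+^2/l^2)}{r_+^2+2\tilde\alpha}.$$

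The identity $1-y_\infty^2(1-\zeta)=\zeta(1+2r_+^2/l^2)^2$ then shows that $\mathcal R=\lambda_\gamma^2/\kappa^2$.

Put $\varrho=r_+^2/\tilde\alpha$ and $\beta=\tilde\alpha/l^2<1/4$, so that $1/\zeta=1+\varrho+\beta\varrho^2$ and

$$\mathcal R=\frac{\zeta^2(1+\beta\varrho)(\varrho+2)^2}{1+y_\infty\sqrt{1-\zeta}} .$$

The denominator increases with $\varrho$. The logarithmic derivative of the numerator is

$$\frac{\beta}{1+\beta\varrho}-\frac{2(1+4\beta\varrho+\beta\varrho^2)}{(\varrho+2)(1+\varrho+\beta\varrho^2)} .$$

It is negative, as one sees by clearing denominators and comparing powers of $\varrho$. Thus $\mathcal R$ decreases strictly, from $4$ at $\varrho=0$ to at most $1/2$ at infinity, and $r_c$ is unique.

If $\mathcal R>1$, take $S=0$. Timelike circular geodesics have $v^2=w^2=X$. By (3.5) their exponents tend to $\lambda_\gamma>\kappa$ as $r\downarrow r_\gamma$, so the bound is violated. The implicit function theorem applied to (3.4) extends the violation to small spins of either sign.

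Now suppose $\mathcal R\le1$. At $\zeta=3/8$, Eq. (3.1) and $(\varrho+2)^2\ge8\varrho$ give

$$\mathcal R\ge\frac{15/8}{1+\sqrt{5/8}}>1 .$$

Hence $\zeta<3/8$. We show that every admissible orbit then has $\lambda^2<\lambda_\gamma^2\le\kappa^2$.

**Orbits with $r\ge r_\gamma$.** Here $z\le\zeta$, so $3/4\le\Phi<3$. Condition (3.7) reads $\frac43\Phi^2+2\Phi\ge2$, which holds. Lemma 2 applies.

**Orbits with $r<r_\gamma$.** Here $\Delta<0$. Lemma 1 gives $\eta<0$ and $\eta(W+2\Delta)<\Delta$, so $W+2\Delta=2(1-\zeta N^3)$ is positive. Consequently

$$Y\equiv f(1-w^2)=\Delta-W\eta>\frac{\Delta^2}{1-\zeta N^3}\ge\frac{2\Delta^2}{T}.\tag{3.10}$$

Equations (3.3) and (3.5) give

$$\lambda^2-\lambda_\gamma^2\le\int_1^N\hat U\hat\Phi\,d\hat N+U\Phi\Delta-UY(\Phi+2X),$$

where hats denote values at intermediate radii. By (3.3), $0\le\hat U-U\le\Delta^2/(r^2T)$. We also have $\hat\Phi\le3$ and $|\Delta|/r^2=U(X-1)$. Replacing $\hat U$ by $U$ in the integral therefore costs at most

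$$\frac{3U(X-1)\Delta^2}{T}\le2U(X-1)Y .$$

Evaluating the remaining integral, we obtain

$$\lambda^2-\lambda_\gamma^2\le U\left[2\zeta(1+2N)\Delta^2-Y(5-6\zeta N^2)\right].\tag{3.11}$$

Put $\tau=\zeta^{1/3}N<1$. Using $\zeta^{1/3}<3/4$, $1+2N\le3N$ and $1-\tau^3\le3(1-\tau)$, we find

$$2\zeta(1+2N)(1-\zeta N^3)+6\zeta N^2\le\frac{81\tau-45\tau^2}{8}<5 .$$

With (3.10), this makes the right side of (3.11) negative. Theorem 1(b) follows. ∎

### 3.4 Charged black holes

We first show that a strict bound survives a small charge, uniformly in the angular momentum.

**Theorem 2.** *Fix $d$, $\tilde\alpha$, $l$ and $r_+$ as in Theorem 1(a), or as in Theorem 1(b) with $\mathcal R<1$. Fix $q$, and fix $S$ with $S^2\kappa<r_+$ at $Q=0$. Then there is $Q_0>0$ such that every admissible circular orbit obeys $\lambda^2<\kappa^2$ whenever $|Q|<Q_0$.*

*Proof.* Otherwise there are orbits with $\lambda^2\ge\kappa^2$ and $Q\to0$. Pass to a subsequence on which $v$, $w$ and $r\in[r_+,\infty]$ converge. At $Q=0$ we have $h\le\kappa/r_+$, so (2.4) keeps $D$ away from zero. Then (2.5) gives $r^2\mathcal F\to0$. There are three possibilities.

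- If $r\to r_+$, then $U$ and $s$ tend to zero, so $\mathcal F\to\kappa/r_+\neq0$. This is a contradiction.
- If the limiting radius is finite and larger than $r_+$, the limit solves (2.4) and (3.4) with $|v|\le1$. The estimates above remain valid as weak inequalities. They give $\lambda^2\le G<\kappa^2$, or $\lambda^2\le\lambda_\gamma^2<\kappa^2$, or $\lambda^2<\kappa^2$ by (3.9).
- If $r\to\infty$, then $N$, $r^2\delta$ and $r^2\theta\delta$ tend to zero, and $f(1-w^2)\to1$. Equation (2.6) gives $\lambda^2\to-a(1+v^2+2vw)\le0$.

The last two possibilities contradict $\lambda^2\ge\kappa^2$. ∎

For finite charge, a criterion emerges at large $d$ in the near-horizon variable $x=(r_+/r)^n$ of [18]. Set $r_+=1$, and hold fixed $\tilde\alpha\ge0$, $l$, $u\in(0,1)$ and $\sigma$, where

$$e^2=u\rho,\qquad \rho=1+\tilde\alpha+l^{-2},\qquad S=\sigma/n .$$

Extremality is at $u=1+O(1/n)$, so $u$ is asymptotically the squared ratio of the charge to its extremal value. The particle charge $q$ is now unrestricted.

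Define $F(x)$ on $[0,1]$ by

$$l^{-2}+(1-F)+\tilde\alpha(1-F)^2=\rho\,x(1+u-ux),\qquad F(1)=0,$$

and put

$$\Gamma=\frac{F_x^2}4-\frac{FF_{xx}}2,\qquad 
\Lambda(x,\omega)=x^2\left[\Gamma+\sigma\omega F\left(F_{xx}+\frac x2F_{xxx}\right)\right].$$

Let $\mathcal A$ be the region

$$0<x<1,\qquad |\omega|<\sqrt F,\qquad \left|\omega-\tfrac12\sigma xF_x\right|<\sqrt F ,$$

and let $\mathcal A'$ be the set defined by the corresponding weak inequalities.

**Theorem 3.** *The following statements hold for all sufficiently large $d$.*

*(a) If $\Lambda>\Gamma(1)$ somewhere in $\mathcal A$, an admissible orbit violates the bound. If $\Lambda<\Gamma(1)$ throughout $\mathcal A'$, none does.*

*(b) If $\sigma=0$, no admissible orbit violates the bound.*

*(c) Let $c_0=\rho/(1+2\tilde\alpha)$. For each $\sigma$ with $0<\sigma^2c_0<1$ there is $u_0<1$, independent of $d$, such that the bound is violated for every fixed $u\in(u_0,1)$.*

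*Proof.* Write $f=1+ar^2-m$. Then

$$y_\infty m+\tilde\alpha m^2/r^2=\rho\,x(1+u-ux).$$

So $m$ is a smooth function of $(x,r^{-2})\in[0,1]^2$ that vanishes at $x=0$ and equals $1+a-F$ at $r^{-2}=1$. On such functions $\theta=-nx\partial_x+O(1)$. Also $x(1-r^{-2})=O(1/n)$. Since $N=m-\theta m/2$, we have, uniformly in $r\ge1$,

$$N=-\frac n2xF_x+O(1),\qquad r^2\delta=\frac{n^2}2(x\partial_x)^2F+O(n),\qquad r^2\theta\delta=-\frac{n^3}2(x\partial_x)^3F+O(n^2).$$

Furthermore, $U$ is bounded, $xU=xF+O(1/n)$, $D=1+O(1/n)$ and $S^2h=O(1/n)$. With $\omega=w\sqrt U$, Eq. (2.6) becomes

$$\lambda^2=n^2\Lambda(x,\omega)-(n+1+v^2)fU(1-w^2)+O(n),\qquad \kappa^2=n^2\,\Gamma(1)+O(n).\tag{3.12}$$

For $x$ bounded away from zero, the conditions $|w|<1$ and $|v|<1$ tend to the inequalities defining $\mathcal A$.

(a) For large $n$, a point of $\mathcal A$ gives an admissible orbit, with $q$ fixed by (2.5). The second term of (3.12) is then $O(n)$, which proves the first claim.

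Conversely, take violating orbits with $n\to\infty$, and a subsequence on which $(x,\omega)$ converges. By (3.12), the limit has $\Lambda\ge\Gamma(1)>0$. Hence $x>0$, and the limit lies in $\mathcal A'$. This proves the second claim.

(b) For $\tilde\alpha>0$, $F$ equals a constant minus $\sqrt P/(2\tilde\alpha)$, where $P(x)$ is an increasing concave quadratic on $[0,1]$. Since

$$(\sqrt P)_{xxx}=\frac{3P_x\,(P_x^2-2PP_{xx})}{8P^{5/2}}\ge0,$$

we have $F_{xxx}\le0$. For $\tilde\alpha=0$, $F_{xxx}=0$. In both cases $\Gamma_x=-FF_{xxx}/2\ge0$, so $\Lambda\le x^2\Gamma(1)$. Violating orbits would therefore have to approach $x=1$.

Near $x=1$ we have $h>0$, and (2.6) with $S=0$ gives

$$\lambda^2\le\Xi\equiv G-(n-1)U(N-1).$$

This function satisfies $\Xi(r_+)=\kappa^2$ and

$$\theta\,\Xi=-f(n\delta+\theta\delta)-\frac{2(n-1)(N-1)^2}{r^2}.$$

On $1-\epsilon\le x\le1$, the first term is $O(\epsilon n^3)$, while the second is less than a fixed negative multiple of $n^3$. For small fixed $\epsilon$, it follows that $\Xi<\kappa^2$ outside the horizon on this interval. No violation remains.

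(c) By symmetry, take $\sigma>0$. At $u=1$,

$$F=c_0(1-x)^2+O\big((1-x)^4\big),\qquad \Gamma=O\big((1-x)^4\big).$$

Choose $\omega=\omega_0(1-x)$ with $0<\omega_0<\sqrt{c_0}-\sigma c_0$. For $x$ close to $1$ this point lies in $\mathcal A$, and

$$\Lambda=2\sigma\omega_0c_0^2(1-x)^3+O\big((1-x)^4\big)>0=\Gamma(1).$$

Fix such a point. The strict inequalities persist for $u$ near $1$, and (a) applies. ∎

## 4 Conclusion and discussion

The exact exponent (2.6) separates the roles of the parameters scanned in [10]. Without black hole charge, the Gauss-Bonnet term produces a violation only in five dimensions, and there exactly when $r_+<r_c$. Spin does not enlarge this region. The dividing line at $d=6$ has a geometric origin: it is the lowest dimension from which $f'''\ge0$ outside every uncharged black hole (2.1), so that $G$ decreases from its horizon value $\kappa^2$.

With charge, spin matters qualitatively. At large $d$, scalar particles cannot violate the bound at any fixed subextremal charge ratio. A spin of order $r_+/d$ opens a finite interval of ratios in which violation occurs.

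Three limitations remain. The constant $Q_0$ in Theorem 2 and the minimum dimension in Theorem 3 are not explicit. For finite $d$ and finite charge, Eq. (2.6) reduces the test to maximizing an explicit function of $r$ and $w$, but we have no closed-form threshold. Finally, as in [10], $\lambda$ is the radial instability rate of a planar pole-dipole orbit. Our results do not address out-of-plane perturbations, backreaction, or the quantum exponent of [1].
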